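# A short proof of the LexBFS elimination theorem for locally decomposable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Charbit, Trotignon and Vušković proved that if $\mathcal F$ is a set of non-complete graphs, then every LexBFS ordering of a locally $\mathcal F$-decomposable graph is an $\mathcal F$-elimination ordering. Their proof passes through a characterization of LexBFS orderings, a path lemma, and the moplex theorem of Berry and Bordat. We prove the theorem directly from the definition of LexBFS, by comparing two labels at two steps of the search. The same proof applies to LexDFS, and it gives the moplex theorem for both searches in a few more lines.

## 1. Introduction

Graphs are finite and simple, and need not be connected. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A *non-neighbor* of $v$ is a vertex outside $N[v]$.

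Let $\mathcal F$ be a set of graphs. An ordering of the vertices of $G$ is an *$\mathcal F$-elimination ordering* if no vertex has an induced copy of a member of $\mathcal F$ among its earlier neighbors.

The graph $G$ is *locally $\mathcal F$-decomposable* if the following holds for every vertex $z$, every induced copy $F$ of a member of $\mathcal F$ in $N(z)$, and every component $C$ of $G-N[z]$: some vertex of $F$ has a non-neighbor in $F$ and has no neighbor in $C$. This property was introduced by Maffray, Trotignon and Vušković [8].

We give a new proof of the main theorem of [1].

**Theorem 1** (Aboulker, Charbit, Trotignon and Vušković [1, Theorem 3.2]). *If $\mathcal F$ is a set of non-complete graphs and $G$ is locally $\mathcal F$-decomposable, then every LexBFS ordering of $G$ is an $\mathcal F$-elimination ordering.*

### Previous work

When $\mathcal F$ consists of the edgeless graph on two vertices, Theorem 1 is the theorem of Rose, Tarjan and Lueker [10] on chordal graphs. A version for a different ordering appears in [8].

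The simplest proof of Theorem 1 that we know of is the one in [1]. It has four stages.

1. It quotes the four-vertex characterization of LexBFS orderings due to Brandstädt, Dragan and Nicolai [5].
2. It proves a lemma on paths that avoid the closed neighborhood of the last vertex. This takes a minimal counterexample among triples of vertices, and uses the characterization twice and minimality three times.
3. By a case analysis with three applications of that lemma, it proves the moplex theorem of Berry and Bordat [3] (Corollary 3 below). This is presented in [1] as a shortening of the original proof.
4. It applies the moplex theorem to the last vertex, treating complete graphs separately, and then passes to the prefixes of the ordering.

Later papers quote the path lemma [2] or Theorem 1 itself [9] from [1]. The moplex theorem for LexDFS was proved separately by Xu, Li and Liang [12]; see also [4].

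### What is new

Our contribution is the proof in Section 2. It replaces all four stages by one comparison of labels: *a vertex can overtake $z$ in the search only with the help of a non-neighbor of $z$.* The proof uses no cited result. It needs neither moplexes nor a separate case for complete graphs. It treats an arbitrary vertex of $G$ directly, so it needs no facts about prefixes or induced subgraphs either.

Looking at ties is a standard idea in the study of LexBFS. The closest earlier tool is the Prior Path Lemma used by Corneil, Olariu and Stewart [7]. That lemma finds, inside a set of tied vertices (a *slice*), a path avoiding the neighborhood of a later vertex. Iterating statement (2) below produces paths of this kind, and we do not claim their existence as new. The point here is that, with the right choice of tie, the label comparison already gives all of Theorem 1.

Section 3 contains by-products and is not needed for Theorem 1.

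## 2. The proof

LexBFS [10] visits the vertices one at a time. Each unvisited vertex has a label recording its visited neighbors, and the search always visits a vertex of largest label. Labels are compared lexicographically: the earliest visited vertex adjacent to exactly one of two candidates decides in favor of its neighbor. Ties are broken arbitrarily.

Name the vertices $1,\dots,n$ in the order in which they are visited, and give vertex $u$ the weight $w(u)=2^{-u}$. Lexicographic comparison is then comparison of binary numbers, so we may take the label of $v$ at step $t$ to be
$$
\ell_t(v)=\sum_{u\in N(v),\ u<t} w(u).
$$
The rule of the search reads
$$
\ell_t(t)\ \ge\ \ell_t(v)\qquad\text{whenever } t\le v. \tag{1}
$$
For $t<z$, say that $t$ is *tied with $z$* if $\ell_t(t)=\ell_t(z)$. Equivalently, $t$ and $z$ have the same neighbors before $t$.

**Lemma 2.** *If $y<z$ and $y$ is not tied with $z$, then $G-N[z]$ has a component $C$ such that every $x\in N(z)$ with $x\le y$ has a neighbor in $C$.*

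*Proof.* Vertex $1$ is tied with $z$. Let $c$ be the last vertex before $y$ that is tied with $z$. For $c<v\le y$, the vertex $v$ is not tied with $z$, so (1) gives
$$
\ell_c(v)\le \ell_c(c)=\ell_c(z)\qquad\text{and}\qquad \ell_v(v)>\ell_v(z).
$$
Thus $v$ gains more weight than $z$ from the vertices $c,\dots,v-1$. Hence
$$
\text{every } v \text{ with } c<v\le y \text{ has a neighbor in } \{c,\dots,v-1\}\setminus N[z]. \tag{2}
$$

Taking $v=c+1$ shows that $c\notin N[z]$. Let $C$ be the component of $G-N[z]$ containing $c$. By (2) and induction, $C$ contains $\{c,\dots,y\}\setminus N[z]$. So, by (2), every $x$ with $c<x\le y$ has a neighbor in $C$. Every $x\in N(z)$ with $x<c$ is adjacent to $c$ itself, because $c$ is tied with $z$. ∎

*Proof of Theorem 1.* Suppose that the earlier neighbors of a vertex $z$ contain an induced copy $F$ of a member of $\mathcal F$. As $F$ is not complete, there is a last vertex $y$ of $F$ that has a non-neighbor in $F$. That non-neighbor precedes $y$ and is adjacent to $z$, so $y$ is not tied with $z$. Let $C$ be given by Lemma 2. Every vertex of $F$ with a non-neighbor in $F$ is at most $y$, and so has a neighbor in $C$. This contradicts local $\mathcal F$-decomposability. ∎

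## 3. By-products

### The moplex theorem

The theorem on which [1] relies also follows from Lemma 2. We state it in the form used there.

**Corollary 3** (Berry and Bordat [3]). *Let $z$ be the last vertex of a LexBFS ordering of a non-complete graph $G$. Then $G-N[z]$ has a component $C$ such that every neighbor $x$ of $z$ either satisfies $N[x]=N[z]$ or has a neighbor in $C$.*

*Proof.* As $G$ is not complete, there is a last vertex $y$ with $N[y]\ne N[z]$. It suffices to deal with the neighbors $x\le y$ of $z$. If $y$ is not tied with $z$, apply Lemma 2.

Suppose that $y$ is tied with $z$, so that $N[y]$ and $N[z]$ agree before $y$. Every vertex after $y$ has closed neighborhood $N[z]$. If $y$ were adjacent to $z$, then both $N[y]$ and $N[z]$ would contain $y,\dots,n$, and they would be equal. Hence $y\notin N[z]$, and the component of $G-N[z]$ containing $y$ is as required. ∎

### Other searches

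Given any positive weights $w(1),\dots,w(n)$, define $\ell_t$ as in Section 2, and call an ordering that satisfies (1) a *$w$-ordering*. The weights $w(u)=2^{u}$ give LexDFS [6], in which the *latest* visited vertex adjacent to exactly one of two candidates decides between them.

**Corollary 4.** *Suppose that the weights are positive and that distinct subsets of $\{1,\dots,n\}$ have distinct total weights. Then Theorem 1 and Corollary 3 hold for all $w$-orderings. In particular, they hold for LexDFS orderings.*

*Proof.* The proofs above use only (1), the positivity of the weights, and the fact that equal labels come from equal sets of visited neighbors. ∎

This includes the theorem of Xu, Li and Liang [12] that the last vertex of a LexDFS ordering satisfies the conclusion of Corollary 3.

The hypothesis on subset sums cannot be dropped. Constant weights give maximum cardinality search [11], for which Theorem 1 fails.

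**Example 5.** Let $G$ have vertices $1,\dots,7$ and edges
$$
12,\ 16,\ 23,\ 24,\ 25,\ 27,\ 34,\ 35,\ 46,\ 47,\ 56,\ 57,\ 67 .
$$
With all weights equal to $1$, the largest labels at steps $t=2,\dots,6$ are $1,1,2,2,3$, each attained by vertex $t$. So $1,\dots,7$ is a maximum cardinality search ordering.

Only two neighborhoods contain an induced four-cycle $C_4$, and each contains exactly one.

- $N(2)$ contains the cycle $3,4,7,5$. The only component of $G-N[2]$ is $\{6\}$, and $3$ is not adjacent to $6$.
- $N(7)$ is the cycle $2,4,6,5$. The components of $G-N[7]$ are $\{1\}$ and $\{3\}$. Here $4$ is not adjacent to $1$, and $6$ is not adjacent to $3$.

Every vertex of $C_4$ has a non-neighbor in $C_4$, so $G$ is locally $\{C_4\}$-decomposable. But the earlier neighbors of vertex $7$ induce $C_4$, so the ordering is not a $\{C_4\}$-elimination ordering.
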